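# CNOT-Optimal Symmetry-Conserving Qubit Excitations for the Variational Quantum Eigensolver

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of an adaptive Variational Quantum Eigensolver (VQE) circuit is dominated by its two-body excitations. To our knowledge, the cheapest known two-body pool operators that conserve the particle number $N$ and the spin projection $S_z$ take 9 controlled-NOT (CNOT) gates in 7 layers. We construct an operator that takes **8 CNOTs in 6 layers**. It conserves both symmetries exactly, and it agrees with the 9-CNOT operator whenever its four spin-orbitals hold an even number of electrons. On every state, the largest energy gradient in the new pool is at least as large as in the old one. We also prove that **8 is the minimum** for any number-conserving gate that starts at the identity and produces a double excitation at first order. The bound allows arbitrary one-qubit gates, clean ancillas and a different circuit for each angle. For excitation rank $k\ge2$, the construction takes $6k-4$ CNOTs and the lower bound is $4k$. All results are analytical.

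## 1. Introduction

The VQE approximates an electronic eigenstate by optimizing a parameterized quantum circuit [1]. Its Adaptive Derivative-Assembled Pseudo-Trotter (ADAPT) version grows this circuit one operator at a time from a fixed pool [2]. Two-qubit gates are a leading source of error on present hardware, so the CNOT cost of a pool operator limits the length of a usable ansatz.

Existing pools trade this cost against symmetry. Tang et al. used individual Pauli strings, which take 6 CNOTs at weight four but do not conserve $N$ or $S_z$ [3]. Yordanov et al. introduced qubit-excitation-based (QEB) operators, which conserve both and take 13 CNOTs for a double excitation [4,5]. Magoulas and Evangelista removed control qubits from the rank-$k$ circuit and reached $4k-2$ CNOTs, again with broken symmetries [6]. Sun, Liu, Li and Yang found that one control can be removed from the double excitation without breaking either symmetry [7]. Their simplified QEB (sQEB) operator takes 9 CNOTs in 7 layers. The one-parameter coupled exchange operator of Ramôa et al. has the same form and cost [8], and recent work continues to use this count [9,10].

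For the unmodified QEB double excitation, Shaik recently lowered the count to 12 [11]. Armaos and Argiriou proved that 12 is optimal when all one-qubit gates are Clifford at zero angle and move by $o(\sqrt{|\theta|})$ [12]. Their bound concerns one fixed generator and a restricted class of circuits. It leaves open how cheap a symmetry-conserving double excitation can be when both the generator and the circuit may be chosen freely.

In this work, we show that the answer is 8 CNOTs. Following the strategy of Refs. 6 and 7, we let the operator act on additional configurations in exchange for a shorter circuit. We choose these configurations so that one factor of the generator becomes a reflection, and call the result a reflection-based QEB (rQEB) operator. We compare its pool with the sQEB pool, extend it to all excitation ranks, and prove the matching lower bound for double excitations. We also give an 8-CNOT circuit for the sQEB gate itself, up to fixed signs that can be tracked classically.

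## 2. Methodology

### 2.1 Adaptive variational quantum algorithms

We use the Jordan–Wigner encoding, with
$$
Q=\tfrac12(X+iY),\qquad Q^\dagger=\tfrac12(X-iY),\qquad n_p=Q_p^\dagger Q_p,\qquad N=\sum_p n_p .
$$
Given a Hamiltonian $H$ and the current state $|\psi\rangle$, ADAPT-VQE evaluates the gradient
$$
G(A)=\langle\psi|[H,A]|\psi\rangle \tag{1}
$$
for each anti-Hermitian operator $A$ in the pool. It appends $e^{\theta A}$ for the operator with the largest $|G(A)|$ and reoptimizes all angles, starting the new one at zero.

We write $\mathsf H$ for the Hadamard gate and set $R_y(\varphi)=e^{-i\varphi Y/2}$. A controlled-$Z$ (CZ) gate counts as one CNOT, since the two differ by Hadamard gates. Depth means the number of CNOT layers.

### 2.2 Reflection-based operator pool

The one-body QEB operator is
$$
\kappa^q_s=Q_q^\dagger Q_s-Q_s^\dagger Q_q=\tfrac i2(X_qY_s-Y_qX_s). \tag{2}
$$
Let $p,q,r,s$ be distinct spin-orbitals, where $p,r$ have equal spin and $q,s$ have equal spin. The sQEB operator of Ref. 7 factorizes as
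$$
\tau^{pq}_{rs}=T_{pr}\,\kappa^q_s,\qquad T_{pr}=\tfrac12(X_pX_r+Y_pY_r). \tag{3}
$$
The factor $T_{pr}$ exchanges $|01\rangle$ and $|10\rangle$ and annihilates $|00\rangle$ and $|11\rangle$. We complete it to a reflection,
$$
F^\pm_{pr}=T_{pr}\pm\tfrac12(Z_p+Z_r),\qquad (F^\pm_{pr})^2=I, \tag{4}
$$
and define the rQEB operators
$$
\omega^\pm=F^\pm_{pr}\,\kappa^q_s=\tau^{pq}_{rs}\pm\eta,\qquad \eta=(1-n_p-n_r)\,\kappa^q_s . \tag{5}
$$
The rQEB pool keeps the one-body operators and replaces each sQEB operator by $\omega^+$ and $\omega^-$.

Here $F^+$ is the familiar fermionic swap [13], used as a factor of the generator. It is also an orbital-rotated $Z_p$, so Eq. (5) is related to Jastrow-type ansätze, which obtain double excitations by rotating number-dependent interactions [14].

Both $\omega^\pm$ commute with $n_p+n_r$ and with $n_q+n_s$, so they conserve $N$ and $S_z$. The term $\eta$ vanishes unless $n_p=n_r$ and $n_q\ne n_s$. Hence rQEB and sQEB coincide on all configurations with an even number of electrons in the four spin-orbitals (Table 1).

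**Table 1.** Image of a configuration $|n_pn_qn_rn_s\rangle$ under each generator. An entry $|y\rangle$ in row $|x\rangle$ means that the gate maps $|x\rangle\mapsto\cos\theta|x\rangle+\sin\theta|y\rangle$ and $|y\rangle\mapsto\cos\theta|y\rangle-\sin\theta|x\rangle$. All other configurations are unchanged.

| Configuration | QEB | sQEB | rQEB $\omega^\pm$ |
|---|---|---|---|
| $\lvert0011\rangle$ | $\lvert1100\rangle$ | $\lvert1100\rangle$ | $\lvert1100\rangle$ |
| $\lvert1001\rangle$ | – | $\lvert0110\rangle$ | $\lvert0110\rangle$ |
| $\lvert0001\rangle$ | – | – | $\pm\lvert0100\rangle$ |
| $\lvert1011\rangle$ | – | – | $\mp\lvert1110\rangle$ |

The reason for this choice is that conjugation by a single CNOT, together with one-qubit gates, turns $F^\pm_{pr}$ into $Z_pZ_r$. The two $Z$ factors can then be removed in parallel, one through qubit $q$ and one through qubit $s$.

**Theorem 1.** *For every real $\theta$, the following circuit equals $e^{\theta\omega^\pm}$. It has 8 CNOTs, depth 6 and no ancillas.*

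1. Apply $\mathsf H$ to $p$ and $r$, then $\mathrm{CZ}_{pr}$.
2. Apply $R_y(\mp\pi/4)$ to $p$ and $r$, then $\mathrm{CZ}_{pq}$ and $\mathrm{CZ}_{rs}$ in parallel.
3. Apply $\mathsf H$ to $q$ and $s$, then $\mathrm{CZ}_{qs}$.
4. Apply $R_y(-\theta)$ to $q$ and $R_y(\theta)$ to $s$.
5. Undo steps 3, 2 and 1, in that order.

The proof is in Appendix A. Only two gates depend on $\theta$, compared with four in the sQEB circuit. The CNOTs lie on the edges of the square $p$–$q$–$s$–$r$, whereas the circuit of Ref. 7 uses three mutually connected qubits. Appendix B1 gives an 8-CNOT version for the line $r$–$p$–$q$–$s$.

One may prefer to keep exactly the transitions of sQEB. Appendix B2 implements
$$
e^{\theta\tau^{pq}_{rs}}\,\mathrm{CZ}_{pq}\mathrm{CZ}_{rq} \tag{6}
$$
with 8 CNOTs and shows how to track the two fixed CZ factors classically.

### 2.3 Higher excitations

An $S_z$-conserving excitation of rank $k$ can be split into disjoint equal-spin pairs $(p_1,r_1),\dots,(p_{k-1},r_{k-1}),(q,s)$. Define
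$$
\omega_k=F^+_{p_1r_1}\cdots F^+_{p_{k-1}r_{k-1}}\,\kappa^q_s . \tag{7}
$$
This operator conserves the occupation of every pair, and therefore $N$ and $S_z$. On the two configurations coupled by the rank-$k$ qubit excitation, every pair is singly occupied and every $F^+$ acts as a swap. Thus $e^{\theta\omega_k}$ rotates these two configurations exactly as the qubit excitation does.

**Theorem 2.** *For every $k\geq 2$ and real $\theta$, the gate $e^{\theta\omega_k}$ has an ancilla-free circuit with $6k-4$ CNOTs and depth $2\lceil\log_2k\rceil+4$.*

The proof is in Appendix B3.

## 3. Analytical results

### 3.1 CNOT count and optimality

We consider circuits of CNOTs and arbitrary one-qubit gates with all-to-all connectivity. Any number of ancillas may be prepared in $|0\rangle$ and returned to $|0\rangle$. A circuit must implement its target on all inputs up to a global phase, without measurements or relabeling of the outputs.

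**Theorem 3.** *Let $A$ be an anti-Hermitian operator on a qubit register with $[A,N]=0$. Suppose that $\langle\alpha|A|\beta\rangle\ne0$ for two configurations that differ on exactly $2k$ qubits, where $k\ge2$. Let $U(\theta)$ be any family of unitaries with*
$$
U(\theta)=I+\theta A+o(\theta).
$$
*Then, for all sufficiently small $\theta\ne0$, every circuit for $U(\theta)$ contains at least $4k$ CNOTs.*

The proof is in Appendix C. It assumes nothing about how the circuit depends on $\theta$, so it covers non-Clifford circuits and commutator constructions with angles of order $\sqrt{|\theta|}$.

For $k=2$, Theorems 1 and 3 match. **The minimum cost of a number-conserving pool operator that contains a double excitation is exactly 8 CNOTs**, and conserving $S_z$ as well costs nothing more. Table 2 compares the circuits.

**Table 2.** Cost of one two-body operator.

| Operator | CNOTs | Depth | Conserves $N$ and $S_z$ |
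|---|---|---|---|
| QEB [4] | 13 | 11 | yes |
| QEB [11] | 12 | 8 (7 with output relabeling) | yes |
| sQEB, one-parameter coupled exchange [7,8] | 9 | 7 | yes |
| sQEB with tracked signs, Eq. (6) | 8 | 8 | yes |
| rQEB on a line | 8 | 8 | yes |
| **rQEB** | **8** | **6** | yes |

At higher rank, Theorem 3 shows that the symmetry breaking of the $(4k-2)$-CNOT circuits of Ref. 6 is unavoidable at that gate count. Theorem 2 restores both symmetries within a factor $3/2$ of the lower bound. A triple excitation, for example, takes 14 CNOTs, compared with 40 for the unmodified triple excitation in Ref. 12.

### 3.2 Properties of the pool

We compare the rQEB pool with the sQEB pool on the same orbital indices, and abbreviate $\tau=\tau^{pq}_{rs}$.

**Expressivity.** The operators $\tau$ and $\eta$ act on opposite parities of $n_p+n_r$, so $\tau\eta=\eta\tau=0$. Hence $\omega^+$ and $\omega^-$ commute, and
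$$
e^{\theta\omega^+/2}\,e^{\theta\omega^-/2}=e^{\theta\tau}. \tag{8}
$$
Every state reachable with the sQEB pool is therefore reachable with the rQEB pool. Equation (8) is the analogue of the identity by which Ref. 7 recovers QEB from sQEB.

**Gradients.** Equation (1) is linear in $A$, so $G(\omega^\pm)=G(\tau)\pm G(\eta)$. For every Hamiltonian and every state,
$$
\max_\pm|G(\omega^\pm)|=|G(\tau)|+|G(\eta)|\ \ge\ |G(\tau)|. \tag{9}
$$
Thus a single 8-CNOT operator always has at least the gradient of the 9-CNOT operator it replaces. In particular, a gradient threshold cannot stop rQEB-ADAPT-VQE at a state where sQEB-ADAPT-VQE would continue. On $n$ qubits, the additional quantities $G(\eta)$ are determined by the $O(n^3)$ gradients $G(Z_p\kappa^q_s)$, while the generalized sQEB pool already has $\Theta(n^4)$ elements.

**Energy descent.** Let $w>0$ be the spectral width of $H$, and let $E(\theta)$ be the energy after appending $e^{\theta A}$ with $\|A\|=1$. Shifting $H$ so that its norm is $w/2$ gives $|E''|\le\|[[H,A],A]\|\le2w$. Hence $E(\theta)\le E(0)+G(A)\theta+w\theta^2$, and
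$$
E(0)-\min_\theta E(\theta)\ \ge\ \frac{G(A)^2}{4w}. \tag{10}
$$
Both $\tau$ and $\omega^\pm$ have norm one. By Eq. (9), the descent that this bound guarantees for an sQEB step is also guaranteed for an rQEB step, with one CNOT fewer.

**Weak correlation.** In an occupied-to-virtual pool, the reference determinant $|\psi_0\rangle$ has two electrons in each set of four orbitals, so $\omega^\pm|\psi_0\rangle=\tau|\psi_0\rangle$. Take a fixed sQEB ansatz with angles $O(\lambda)$, where $\lambda$ is a perturbation parameter. Replacing each $\tau$ by one $\omega^\pm$ at the same angle changes the state by $O(\lambda^2)$. If the original state is within $O(\lambda^2)$ of an eigenstate, so is the new one, and both have energy error $O(\lambda^4)$.

**Excited states.** Since $(F^\pm)^2=I$ and $(\kappa^q_s)^3=-\kappa^q_s$, we have $(\omega^\pm)^3=-\omega^\pm$. This is the only property needed for the five-coefficient formula for $E(\theta)$ in Ref. 7, so the energy-based operator selection used there applies unchanged. Equations (9) and (10) also hold when $H$ includes overlap or spin penalties.

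## 4. Conclusion and outlook

We have reduced the cost of a symmetry-conserving two-body pool operator from 9 CNOTs in 7 layers to 8 CNOTs in 6 layers, and proved that no choice of generator or one-qubit gates lowers the CNOT count further. Per operator, the saving is 11% relative to sQEB and 33% relative to the best known QEB circuit. The new pool reaches every state that the sQEB pool reaches, and its largest gradient is never smaller. The construction extends to rank $k$ with $6k-4$ CNOTs and logarithmic depth.

We have not performed molecular simulations. The gradient and descent comparisons are made at a common state and do not determine how many iterations a complete ADAPT-VQE run needs. The total saving for a given molecule therefore remains to be measured. It also remains open whether depth 6 is optimal, whether the exact sQEB gate needs its ninth CNOT, and where the optimum lies between $4k$ and $6k-4$ for $k\ge3$.

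## Appendix A. Circuit decomposition

### A1. Two-qubit identities

Let $J_{uv}=\mathrm{CZ}_{uv}\,\mathsf H_u\mathsf H_v$, which costs one CNOT. The map $O\mapsto J_{uv}OJ_{uv}^\dagger$ sends
$$
\begin{aligned}
X_uX_v&\mapsto Z_uZ_v, & Z_u&\mapsto X_uZ_v, & X_uY_v&\mapsto -Y_v,\\
Y_uY_v&\mapsto X_uX_v, & Z_v&\mapsto Z_uX_v, & Y_uX_v&\mapsto -Y_u .
\end{aligned} \tag{A1}
$$
Applied to Eq. (2), this gives $J_{qs}\kappa^q_sJ_{qs}^\dagger=\frac i2(Y_q-Y_s)$. We recover the standard two-CNOT form of a single excitation,
$$
e^{\theta\kappa^q_s}=J_{qs}^\dagger D(\theta)J_{qs},\qquad D(\theta)=R_y(-\theta)_q\,R_y(\theta)_s . \tag{A2}
$$
Applied to Eq. (4), it gives
$$
J_{pr}F^\pm_{pr}J_{pr}^\dagger=\tfrac12\left(Z_pZ_r+X_pX_r\pm X_pZ_r\pm Z_pX_r\right)=\frac{Z_p\pm X_p}{\sqrt2}\cdot\frac{Z_r\pm X_r}{\sqrt2}.
$$
Since $(Z\pm X)/\sqrt2=R_y(\pm\pi/4)\,Z\,R_y(\mp\pi/4)$, we obtain
$$
B_\pm F^\pm_{pr}B_\pm^\dagger=Z_pZ_r,\qquad B_\pm=R_y(\mp\pi/4)_p\,R_y(\mp\pi/4)_r\,J_{pr}. \tag{A3}
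$$
Finally, each Pauli string of $\kappa^q_s$ contains $X$ or $Y$ on both $q$ and $s$. For any third qubit $u$, it follows that
$$
\mathrm{CZ}_{uq}\,(Z_u\kappa^q_s)\,\mathrm{CZ}_{uq}=\mathrm{CZ}_{us}\,(Z_u\kappa^q_s)\,\mathrm{CZ}_{us}=\kappa^q_s . \tag{A4}
$$

### A2. Proof of Theorem 1

Steps 1–3 form the unitary $W=J_{qs}\,\mathrm{CZ}_{pq}\mathrm{CZ}_{rs}\,B_\pm$. By Eqs. (A3), (A4) and (A1), conjugation by its factors in time order gives
$$
F^\pm_{pr}\kappa^q_s\ \longmapsto\ Z_pZ_r\kappa^q_s\ \longmapsto\ \kappa^q_s\ \longmapsto\ \tfrac i2(Y_q-Y_s).
$$
Hence $e^{\theta\omega^\pm}=W^\dagger D(\theta)W$. The circuit $W$ has four CNOTs in three layers, and $D(\theta)$ has none. ∎

## Appendix B. Other circuits for rQEB and sQEB excitations

### B1. Linear connectivity, shared pairs and parity strings

The gate $\mathrm{CNOT}_{r\to p}$ maps $Z_pZ_r$ to $Z_p$. We may therefore replace $W$ by
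$$
W'=J_{qs}\,\mathrm{CZ}_{pq}\,\mathrm{CNOT}_{r\to p}\,B_\pm .
$$
The circuit $W'^\dagger D(\theta)W'$ has 8 CNOTs, all between neighbors on the line $r$–$p$–$q$–$s$.

The block $\mathrm{CNOT}_{r\to p}B_\pm$ does not depend on $q$ or $s$. It cancels between consecutive operators with the same factor $F^\pm_{pr}$, so $\ell$ such operators, with independent angles, take $4\ell+4$ CNOTs in total.

By Eq. (A4), a Jordan–Wigner string of $Z$ operators on other qubits can be attached to the generator for two further CNOTs per qubit.

### B2. The sQEB excitation up to fixed signs

Saving gates by allowing a diagonal factor is familiar from relative-phase Toffoli gates [15]. The central block below uses two target qubits, as does the circuit of Ref. 11.

Let $K=\mathrm{CZ}_{pq}\,\mathsf H_p\,\mathrm{CNOT}_{p\to r}$. The CNOT maps $T_{pr}$ to $X_p(1-Z_r)/2=X_pn_r$. The Hadamard gate and Eq. (A4) then give $K\tau K^\dagger=n_r\kappa^q_s$. Define the four-CNOT circuit
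$$
\Lambda=J_{qs}^\dagger\,D(\theta/2)\;\mathrm{CNOT}_{r\to q}\,\mathrm{CZ}_{rs}\;D(-\theta/2)\,J_{qs}.
$$
For $n_r=0$ it is the identity. For $n_r=1$, the operator $X_qZ_s$ anticommutes with both $Y_q$ and $Y_s$, so Eqs. (A1) and (A2) give
$$
J_{qs}^\dagger D(\theta/2)X_qZ_sD(-\theta/2)J_{qs}=J_{qs}^\dagger D(\theta)X_qZ_sJ_{qs}=e^{\theta\kappa^q_s}Z_q .
$$
Thus $\Lambda=e^{\theta n_r\kappa^q_s}\,\mathrm{CZ}_{rq}$. Since $K^\dagger\mathrm{CZ}_{rq}K=\mathrm{CZ}_{pq}\mathrm{CZ}_{rq}$, the circuit $K^\dagger\Lambda K$ equals Eq. (6) and has $2+4+2=8$ CNOTs.

To use this circuit in ADAPT-VQE, let $A_j$ be the $j$th selected operator and $\Delta_j$ its CZ factor, with $\Delta_j=I$ for a single excitation. Put $C_j=\Delta_j\cdots\Delta_1$. Then
$$
e^{\theta_\ell A_\ell}\Delta_\ell\cdots e^{\theta_1A_1}\Delta_1
=C_\ell\;e^{\theta_\ell C_\ell^\dagger A_\ell C_\ell}\cdots e^{\theta_1C_1^\dagger A_1C_1}.
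$$
Measuring $C_\ell HC_\ell^\dagger$ therefore gives the energy of the ansatz generated by the operators $C_j^\dagger A_jC_j$. Each $C_j$ is a diagonal Clifford gate with entries $\pm1$. These generators consequently have the matrix elements of the sQEB pool up to signs, and the measured Hamiltonian has as many Pauli strings as $H$. Appending an operator at zero angle leaves the energy unchanged.

### B3. Proof of Theorem 2

Apply $B_+$ to each pair $(p_j,r_j)$. This takes $k-1$ CNOTs in one layer and maps $\omega_k$ to $\left(\prod_jZ_{p_j}Z_{r_j}\right)\kappa^q_s$.

A factor $Z_u$ can now be removed with one gate. We either use $\mathrm{CNOT}_{u\to v}$, where $v$ still carries a factor $Z_v$, or use Eq. (A4). Arrange these gates as a balanced binary tree on $\{q,p_1,\dots,p_{k-1}\}$ with root $q$, and in parallel as one on $\{s,r_1,\dots,r_{k-1}\}$ with root $s$. This takes $2(k-1)$ CNOTs in $\lceil\log_2k\rceil$ layers and leaves $\kappa^q_s$.

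Apply Eq. (A2) and undo the preceding gates. The total is $2\cdot3(k-1)+2=6k-4$ CNOTs in $2\lceil\log_2k\rceil+4$ layers. ∎

## Appendix C. Proof of the lower bound

We follow a one-qubit operator through the circuit. If it spreads along a tree of gates, its component on the excited qubits factorizes. Number conservation forbids this factorization and so forces additional gates. Counting the gates that touch each individual qubit also underlies the Toffoli bound of Shende and Markov [16], but we use no result from that work.

### C1. Notation

Put $m=2k\ge4$, and let $S$ be the set of $m$ wires on which $\alpha$ and $\beta$ differ. Let $\rho$ be the projector onto the basis state of all other wires in which register qubits take their common value in $\alpha$ and $\beta$, and ancillas are $0$. Operators on the register are extended by the identity on the ancillas.

For a Hermitian operator $O$, define the real multilinear form
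$$
\Phi[O](w)=\operatorname{tr}\Big[O\,\Big(\bigotimes_{u\in S}w_u\Big)\otimes\rho\Big],
$$
where each $w_u$ is a traceless Hermitian one-qubit operator. If $O$ acts as the identity on some wire of $S$, then $\Phi[O]=0$.

A *product form* is a form $\prod_{u\in S}\ell_u(w_u)$ with real linear $\ell_u$. The zero form is included. Product forms are the real tensors of rank at most one, so they are closed under real scaling and under limits.

An *axis* is an operator $xX+yY+zZ$ with $(x,y,z)$ a real unit vector. A CNOT equals $e^{i\pi Z\otimes X/4}$ up to one-qubit gates. Moving all one-qubit gates to the end puts a circuit with $M$ CNOTs in the form
$$
V=L\,E_M\cdots E_1,\qquad E_g=\frac{I+i\,a_g\otimes b_g}{\sqrt2}. \tag{C1}
$$
Here $a_g,b_g$ are axes on the two wires of gate $g$, and $L$ is a product of one-qubit gates that also absorbs the global phase.

Let $E=(I+ia\otimes b)/\sqrt2$. Split a traceless Hermitian operator on the first wire as $v=v_\parallel+v_\perp$, where $v_\parallel$ is proportional to $a$ and $v_\perp$ anticommutes with $a$. Then
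$$
E\,(v\otimes I)\,E^\dagger=v_\parallel\otimes I+(i\,a\,v_\perp)\otimes b . \tag{C2}
$$

The *light cone* of a one-qubit operator in a gate sequence is obtained by scanning the gates in order. A gate is kept if it touches the starting wire or a wire of a previously kept gate. The other gates do not affect the evolved operator. The kept gates are the edges of a connected multigraph on the wires they reach. A repeated edge counts as a cycle.

### C2. Two lemmas

**Lemma 1.** *Let $O$ be obtained from a Hermitian one-qubit operator by conjugation with a circuit of the form (C1). If the light cone is a tree, then $\Phi[O]$ is a product form.*

*Proof.* We prove a more general statement about $\operatorname{tr}[O\bigotimes_uf_u]$. Each factor $f_u$ is either *fixed*, meaning a constant Hermitian operator, or *variable*, meaning a traceless Hermitian operator that depends linearly on an argument of its own. We claim that the trace is a real constant times a product of real linear forms, one in each argument.

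Absorb $L$ into the factors and use induction on the number of kept gates. With no gates, the trace factorizes over the wires.

Otherwise, because the light cone is a tree, its last gate $E$ joins a wire $u$ reached earlier to a new wire $c$. The operator before this gate is the identity on $c$. We can therefore delete the gate and the wire $c$, replacing $f_u$ by
$$
\operatorname{tr}_c\big[E^\dagger(f_u\otimes f_c)E\big]
=\tfrac12\operatorname{tr}(f_c)\,(f_u+af_ua)+\tfrac i2\operatorname{tr}(bf_c)\,[f_u,a].
$$
If $f_c$ is fixed, this is a factor of the same kind as $f_u$. If $f_c$ is variable, the first term vanishes. The second is then the real linear form $\operatorname{tr}(bf_c)$ times $\frac i2[f_u,a]$, which is again a factor of the same kind as $f_u$. In both cases the induction hypothesis applies. ∎

**Lemma 2.** *For every axis $v$ on a wire $x\in S$, the form $\Phi\big[[A,v]\big]$ is not a product form.*

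*Proof.* Choose an axis $z$ in the real span of $X$ and $Y$ that anticommutes with $v$. One exists because two planes through the origin of $\mathbb R^3$ share a line. Set $w_x=ivz/2$, which is traceless and Hermitian and satisfies $[v,w_x]=iz$.

If the form were a product, cyclicity of the trace would give
$$
i\operatorname{tr}\Big[A\;z\otimes\Big(\bigotimes_{u\in S\setminus\{x\}}w_u\Big)\otimes\rho\Big]=\prod_{u\in S\setminus\{x\}}\ell_u(w_u) \tag{C3}
$$
with real linear forms $\ell_u$. Extend both sides complex-linearly in each $w_u$. Note that $z=\zeta Q+\bar\zeta Q^\dagger$ with $|\zeta|=1$.

First take every $w_u=Q^\dagger$. The two terms multiplying $A$ raise $N$ by $m-2$ and by $m$, and both numbers are nonzero. Since $[A,N]=0$, the trace vanishes. Hence $\ell_u(Q^\dagger)=0$ for some $u$. Because $\ell_u$ is real, also $\ell_u(Q)=0$.

Next take $w_u=|\beta_u\rangle\langle\alpha_u|$, which is $Q$ or $Q^\dagger$ for each $u$. The right side of Eq. (C3) is then zero. On the left, the term of $z$ proportional to $|\beta_x\rangle\langle\alpha_x|$ gives a nonzero multiple of $\langle\alpha|A|\beta\rangle$. The other term changes $N$ by $\pm2$, because $\alpha$ and $\beta$ have equal particle number, and so contributes zero. The left side is therefore nonzero, a contradiction. ∎

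### C3. Reduction to a convergent sequence

Suppose that Theorem 3 is false. Then there are nonzero angles $\theta_\nu\to0$ and circuits $V_\nu$ for $U(\theta_\nu)$ with at most $2m-1$ CNOTs.

Discard ancillas that no CNOT touches. Only finitely many arrangements of CNOTs remain, and the axes and $L$ range over compact sets. After passing to a subsequence, all $V_\nu$ have the form (C1) with the same $M\le2m-1$ and the same wire pairs, and all axes and $L$ converge.

**Lemma 3.** *Let $P_\nu$ be Hermitian operators on the register that converge to an axis $v$ on a wire of $S$. Then $\Phi[V_\nu P_\nu V_\nu^\dagger-P_\nu]$ is not a product form for large $\nu$.*

*Proof.* Write $U_\nu=U(\theta_\nu)$. The circuit $V_\nu^\dagger$ maps $|\phi\rangle|0\rangle$ to $(U_\nu^\dagger|\phi\rangle)|0\rangle$, and $\rho$ projects the ancillas onto $|0\rangle$. Hence $\Phi[V_\nu P_\nu V_\nu^\dagger]=\Phi[U_\nu P_\nu U_\nu^\dagger]$, and
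$$
\theta_\nu^{-1}\,\Phi[V_\nu P_\nu V_\nu^\dagger-P_\nu]\ \longrightarrow\ \Phi\big[[A,v]\big].
$$
By Lemma 2, the limit lies outside the closed set of product forms. ∎

We omit the index $\nu$ from now on.

### C4. Counting the gates

Fix $x\in S$. Let $v$ be the axis on $x$ of the first gate that touches $x$, or any fixed axis if there is no such gate. Since $\Phi[v]=0$, Lemma 3 shows that $\Phi[VvV^\dagger]$ is not a product form. In particular it is nonzero.

The operator $v$ commutes with every gate before the second gate on $x$. Such a second gate must exist, because otherwise $VvV^\dagger=LvL^\dagger$ would be a one-qubit operator. Let $g_x$ be its index.

Consider the light cone of $v$ in $E_{g_x},\dots,E_M$. It reaches every wire of $S$, because $\Phi[VvV^\dagger]\ne0$. It is not a tree, by Lemma 1. A connected multigraph with at least $m$ vertices and a cycle has at least $m$ edges, so
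$$
M\ge g_x+m-1. \tag{C4}
$$

Let $g=\max_{x\in S}g_x$. The gates $E_1,\dots,E_g$ touch each of the $m$ wires of $S$ at least twice, so $g\ge m$. Together with Eq. (C4) and $M\le2m-1$, this forces $g=m$ and $M=2m-1$. Equality in the two counts gives the following facts.

- The gates $E_1,\dots,E_m$ touch each wire of $S$ exactly twice and touch no other wire.
- The gates $E_m,\dots,E_{2m-1}$ all belong to one light cone, so they form a connected multigraph.

The inverse circuits implement $U(\theta)^\dagger=I-\theta A+o(\theta)$ and have the form (C1) with the wire pairs in reverse order. The operator $-A$ satisfies the same hypotheses as $A$. Both facts therefore also hold with the two lists of gates exchanged.

Each list thus forms a connected multigraph on $S$ in which every vertex has degree two, which is a cycle of length $m$. No ancilla remains, so $V=U(\theta)$ converges to the identity.

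### C5. Excluding the remaining case

Write
$$
V=V_2E_mV_1,\qquad V_1=E_{m-1}\cdots E_1,\qquad V_2=L\,E_{2m-1}\cdots E_{m+1},
$$
and let $x,y$ be the wires of $E_m$. The gates of $V_1$ form a path from $x$ to $y$ with $m-1\ge3$ edges, and so do the gates of $V_2$.

In $V_2$, the light cone of $x$ reaches $y$ only if the gates occur in the order of the path from $x$ to $y$. The light cone of $y$ reaches $x$ only if they occur in the opposite order. These conditions cannot both hold. Name the two wires so that the light cone of $x$ does not reach $y$.

Let $a$ and $b$ be the axes of $E_m$ on $x$ and $y$, and set $P=V_1^\dagger aV_1$. Since $a$ commutes with $E_m$, we have $VPV^\dagger=V_2aV_2^\dagger$. This operator is the identity on $y$, so $\Phi[VPV^\dagger]=0$. By Lemma 1 applied to $V_1^\dagger$, the form $\Phi[P]$ is a product form. Hence
$$
\Phi[VPV^\dagger-P]\ \text{ is a product form for every }\nu. \tag{C5}
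$$

It remains to show that $P$ converges to an axis on $x$. Pass to the limit circuit, in which $V_2E_mV_1=I$. Let $v$ be the axis on $x$ of the only gate of $V_1$ that touches $x$. It commutes with $V_1$, so Eq. (C2) gives
$$
V_2^\dagger vV_2=E_mvE_m^\dagger=v_\parallel\otimes I+(i\,a\,v_\perp)\otimes b. \tag{C6}
$$

Expand the left side in Pauli strings, one gate at a time. Each gate in the light cone joins a reached wire $u$ to a new wire $c$. By Eq. (C2), it either preserves the support of a string or adds $c$ to it, and it can add $c$ only if $u$ is already in the support. Every string on the left side is therefore supported on a connected part of the path that contains $x$.

The set $\{x,y\}$ consists of the two ends of the path and is not connected in it. The last term of Eq. (C6) must therefore vanish, so $v_\perp=0$ and $a=\pm v$. Thus $a$ commutes with $V_1$ in the limit, and $P$ converges to the axis $a$ on $x$.

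Statement (C5) now contradicts Lemma 3. Hence at least $2m=4k$ CNOTs are required for all sufficiently small $\theta\ne0$, which proves Theorem 3. ∎
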